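\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\ctr}{\mathsf c}
\newcommand{\Retr}{\mathscr R}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

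\title[A short proof of the Balian--Low classification]{Schwartz-class Gabor windows and a short proof\\ of the Balian--Low classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 42B35}
\keywords{Gabor frame, Schwartz window, Balian--Low theorem, modulation space, Zak transform, symplectic index gap}

\begin{document}

\begin{abstract}
Caragea, Kolountzakis, and Pfander determined which lattices carry a Gabor frame with a Schwartz or Feichtinger window. For symplectically rational lattices, Caragea and Pfander determined which modulation spaces contain a frame window. We give a short proof of both classifications, including all endpoints, the Parseval property, and the case of several windows. Irrational lattices are treated by splitting off symplectic planes, in place of the comparison theory of noncommutative tori. All rational obstructions follow from one tail estimate. The extremal windows are estimated by averaging indicator functions of thin boxes, and the best pointwise decay comes from a chirp.
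\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction and framework}

\section{Background and main results}

\subsection{Motivation}
Gabor analysis expands a signal in time--frequency shifts of one pulse. By the Balian--Low theorem, a stable expansion with a well-localized pulse must be redundant. In dimension one, any amount of redundancy is enough. In higher dimensions this fails \cite{DLT}, and the best possible localization depends on the arithmetic of the lattice. The sharp results were found in \cite{CKP,CP}. Our purpose is to reach them by a much shorter route.

\subsection{Gabor frames and the symplectic index gap}
Let $\pi(x,\xi)=M_\xi T_x$, where $T_xf(t)=f(t-x)$ and $M_\xi f(t)=e^{2\pi i\xi\cdot t}f(t)$. All lattices have full rank. For a lattice $\Lambda\subset\R^{2d}$ and $g\in L^2(\R^d)$, the system $\G(g,\Lambda)=(\pi(\lambda)g)_{\lambda\in\Lambda}$ is a \emph{frame} if, for some $0<C_1\le C_2<\infty$,
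\[
 C_1\|f\|_2^2\le\sum_{\lambda\in\Lambda}|\ip{f}{\pi(\lambda)g}|^2\le C_2\|f\|_2^2,\qquad f\in L^2(\R^d).
\]
We then call $g$ a \emph{frame window} for $\Lambda$, and a \emph{Parseval window} if $C_1=C_2=1$.

Put $\sigma((x,\xi),(y,\eta))=x\cdot\eta-\xi\cdot y$ and $\Lambda^\circ=\{z:\sigma(z,\Lambda)\subset\Z\}$. The lattice is (symplectically) \emph{rational} if $\sigma(\Lambda,\Lambda)\subset\Q$, or equivalently if $\Lambda\cap\Lambda^\circ$ has finite index in $\Lambda$. Otherwise it is \emph{irrational}. For rational $\Lambda$ set
\[
 \nu(\Lambda)=[\Lambda:\Lambda\cap\Lambda^\circ]^{1/2},\qquad
 \Delta(\Lambda)=\nu(\Lambda)-\nu(\Lambda^\circ).
\]
The integer $\Delta(\Lambda)$ is the \emph{symplectic index gap} of \cite{CP}.

Write $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\phi(t)=e^{-\pi|t|^2}$. A function $g\in L^2(\R^d)$ belongs to the modulation space $M^p_s$ if $\langle z\rangle^s\ip{g}{\pi(z)\phi}\in L^p(\R^{2d})$. The Feichtinger algebra $S_0=M^1_0$ contains the Schwartz class $\Sc$.

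\subsection{The amalgam Balian--Low theorem}
The first result is Theorem~1.3 of both \cite{CKP} and \cite{CP}.

\begin{theorem}\label{thm:amalgam}
For every lattice $\Lambda\subset\R^{2d}$, these conditions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Lambda$ has a frame window in $\Sc$.
\item $\Lambda$ has a frame window in $S_0$.
\item $\covol(\Lambda)<1$, and either $\Lambda$ is irrational or $\Delta(\Lambda)\ge d$.
\end{enumerate}
When they hold, $\Lambda$ has a Parseval window in $\Sc$.
\end{theorem}

\subsection{The modulation-space classification}
The next two results are Theorems~1.7 and~1.8 of \cite{CP}.

\begin{theorem}\label{thm:class}
Let $\Lambda\subset\R^{2d}$ be rational, $q=\Delta(\Lambda)+1$, $1\le p\le\infty$, and $s\in\R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $q\le0$, then $\Lambda$ has no frame window.
\item If $1\le q\le d$, then $\Lambda$ has a frame window in $M^p_s$ if and only if
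\[
 \begin{cases}
 s<2q(1-1/p),&1\le p\le2,\\
 s<d+q-2d/p,&2<p<\infty,\\
 s\le d+q,&p=\infty.
 \end{cases}
\]
In that case it also has a Parseval window in $M^p_s$.
\item If $q>d$, then $\Lambda$ has a Parseval window in $\Sc$.
\end{enumerate}
\end{theorem}

Two windows cover the whole range in (ii).

\begin{theorem}\label{thm:windows}
If $\Lambda$ is rational and $1\le q=\Delta(\Lambda)+1\le d$, then $\Lambda$ has Parseval windows $g_{\rm flat}\in M^\infty_{2q}$ and $g_{\rm phase}\in M^\infty_{d+q}$ such that, for all $1\le p<\infty$,
\[
 g_{\rm flat}\in M^p_s\quad\text{for }s<2q(1-1/p),\qquad
 g_{\rm phase}\in M^p_s\quad\text{for }s<d+q-2d/p.
\]
\end{theorem}

The multiwindow version of Theorem~\ref{thm:amalgam} is \cite[Theorem~1.5]{CP}. Our proof yields it together with multiwindow versions of the other two theorems.

\begin{theorem}\label{thm:multi}
Let $Q\ge1$. Theorems~\ref{thm:amalgam}--\ref{thm:windows} hold for systems $\bigcup_{i=1}^Q\G(g_i,\Lambda)$, with the regularity conditions imposed on every $g_i$, after replacing $\covol(\Lambda)<1$ by $\covol(\Lambda)<Q$ and $\Delta(\Lambda)$ by $Q\nu(\Lambda)-\nu(\Lambda^\circ)$.
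\end{theorem}

\subsection{Plan of the paper}
Section~\ref{sec:lit} describes earlier work, and Sections~\ref{sec:background} and~\ref{sec:zak} collect the standard tools. Part~\ref{part:obs} proves the obstructions for diagonal rational lattices, and Part~\ref{part:con} constructs the matching windows. Part~\ref{part:global} assembles the rational classification and then treats irrational lattices and several windows. Section~\ref{sec:irr}, on irrational lattices, does not depend on Parts~\ref{part:obs} and~\ref{part:con}.

\section{Earlier results and relation to the literature}\label{sec:lit}

Jakobsen--Luef \cite{JL} proved existence for irrational lattices using Rieffel's work on projective modules over noncommutative tori \cite{Rieffel}. Enstad--Thiel--Vilalta \cite{ETV} proved (c)$\Rightarrow$(a) of Theorem~\ref{thm:amalgam} by comparison of projections, relying on \cite{BKR} in the irrational case. The proofs in \cite{CKP,CP} quote these results for general irrational lattices. We replace them by an induction on the dimension, which appears to be new. Its base case is the easy, fully dense case of the tiling--packing theorem of \cite{CKP}; see also \cite{HW,PRW}. Tensor-product windows occur in \cite{Gr11,PR}. The dichotomy in Lemma~\ref{lem:dichotomy} was suggested by the use of Ratner's theorem for irrational symplectic tori in \cite{EV}, but its proof is a few lines of linear algebra. The strict density inequality is due to Feichtinger--Kaiblinger \cite{FK}. We derive it by Battle's argument \cite{Battle}.

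De Dios Pont--Liehr--Taylor \cite{DLT} found the Chern-class obstruction to smooth windows, and Lemma~\ref{lem:rank} is their argument applied to several rows at once. A vector-bundle treatment of rational lattices appears in \cite{VB}. We claim no novelty for Lemma~\ref{lem:rank} or for the general-position Lemma~\ref{lem:generic}, which is the transversality form of a dimension count in \cite{CP}. To pass from topology to the critical exponents, \cite{CP} uses VMO embeddings, a mixed-norm oscillation estimate, and scale-dependent slices. We instead compare the Zak transform with a smoothed copy, as Nitzan--Olsen \cite{NO} did for $\Z^2$. The Hausdorff--Young inequality then gives every endpoint.

Two ideas in Part~\ref{part:con} are taken from \cite{CP}. One is to pull back a Zak function along a retraction onto a cubical skeleton, a device that goes back to Federer--Fleming \cite{FF}. The other is to multiply by a phase that oscillates faster near the singular set. Our retraction is locally constant in the coordinates transverse to distant grid hyperplanes. This gives each shell bounded mixed variation, so the mixed-derivative identity, also used in \cite{CP}, reduces all estimates to indicator functions of boxes. Our phase is a single formula involving a chirp, and it replaces the refinable Rudin--Shapiro phases of \cite{CP}. The loop $e^{i\beta\cos t}$ in that formula is familiar from convex integration. For the parallel questions about Wannier functions, see \cite{MPPT,BTY}.

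\section{Time--frequency analysis background}\label{sec:background}

Besides basic properties of the Zak transform and of Chern classes, we use four standard facts. The last two are needed only in Proposition~\ref{prop:strict}.

\begin{enumerate}[label=(T\arabic*)]
\item For each symplectic matrix $S$ there is a unitary $\mu(S)$ such that $\mu(S)\pi(z)\mu(S)^{-1}$ is a unimodular multiple of $\pi(Sz)$. It preserves $\Sc$, and it preserves $M^p_s$ because $M^p_s$ does not depend on the choice of $\phi\in\Sc\setminus\{0\}$ \cite[Sections~9.4 and~11.3]{Gr01}. Hence our theorems are invariant under $\Lambda\mapsto S\Lambda$.
\item If $\psi\in\Sc$ is a Parseval window for $\alpha\Z^d\times\beta\Z^d$, then $g\in L^2$ lies in $M^p_s$ exactly when the sequence $\langle\lambda\rangle^s\ip{g}{\pi(\lambda)\psi}$ on that lattice lies in $\ell^p$ \cite[Section~12.2]{Gr01}.
\item $\Sc$ is dense in $S_0$, and $\|(\ip{f}{\pi(\lambda)g})_{\lambda\in\Lambda}\|_{\ell^2}\le C_\Lambda\|g\|_{S_0}\|f\|_2$ \cite[Chapters~11--12]{Gr01}.
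\item If finitely many Schwartz functions $g_i$ generate a Gabor frame on a lattice, with frame operator $\mathsf S$, then the Parseval windows $\mathsf S^{-1/2}g_i$ are Schwartz functions \cite{Janssen,GL,Luef}.
\end{enumerate}

\begin{lemma}\label{lem:normal}
If $\sigma(\Lambda,\Lambda)\subset\tau\Q$ for some $\tau>0$, then $\Lambda$ is a symplectic image of $\Lambda_D=D\Z^d\times\Z^d$, where $D$ is diagonal with positive entries in $\tau\Q$.
\end{lemma}
\begin{proof}
A multiple of $\sigma$ is integral on $\Lambda$. The normal form of alternating integer matrices \cite[Theorem~IV.1]{Newman} gives a basis $e_1,\dots,e_d,f_1,\dots,f_d$ of $\Lambda$ with $\sigma(e_i,e_j)=\sigma(f_i,f_j)=0$ and $\sigma(e_i,f_j)=D_{ii}\delta_{ij}$, where $D_{ii}>0$. The vectors $e_i/D_{ii}$ and $f_i$ form a symplectic basis of $\R^{2d}$.
\end{proof}

\section{Zak transforms}\label{sec:zak}

Until the end of Part~\ref{part:con}, the lattice is $\Lambda_D$ with $D=\sB\sA^{-1}$. Here $\sA=\diag(a_i)$ and $\sB=\diag(b_i)$, and $a_i,b_i$ are coprime positive integers. Put
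\[
 N=\det\sA,\qquad R=\det\sB,\qquad q=N-R+1,\qquad n=2d,\qquad m=2q.
\]
Since $\Lambda_D^\circ=\Z^d\times D^{-1}\Z^d$ and $\Lambda_D\cap\Lambda_D^\circ=\sB\Z^d\times\sA\Z^d$, we have
\begin{equation}\label{eq:invariants}
 \nu(\Lambda_D)=N,\qquad\nu(\Lambda_D^\circ)=R,\qquad\covol(\Lambda_D)=R/N.
\end{equation}
We write $1/p'=1-1/p$. The space $\ell^p_s$ consists of the sequences with $\langle k\rangle^sa_k\in\ell^p(\Z^n)$.

\subsection{The matrix-valued Zak transform}
A function $F$ of $x=(u,\eta)\in\R^d\times\R^d$ is \emph{quasiperiodic} if $F(u+k,\eta+l)=e^{2\pi ik\cdot\eta}F(u,\eta)$ for $k,l\in\Z^d$. The Zak transform $Zg(u,\eta)=\sum_kg(u-k)e^{2\pi ik\cdot\eta}$ maps $L^2(\R^d)$ unitarily onto the quasiperiodic functions with finite $L^2([0,1]^n)$ norm. It maps $\Sc$ onto the smooth ones \cite[Section~8.2]{Gr01}, and
\begin{equation}\label{eq:cov}
 Z(M_kT_lg)=e^{2\pi i(k\cdot u-l\cdot\eta)}Zg,\qquad k,l\in\Z^d.
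\end{equation}
For integer vectors $r,t$ with $0\le r_i<b_i$ and $0\le t_i<a_i$, define
\[
 \M_F(u,\eta)=\bigl(F(u-Dt,\eta+\sB^{-1}r)\bigr)_{r,t}\in\C^{R\times N},\qquad
 G_F=R^{-1}\M_F\M_F^*.
\]
Translation by $(k,l)\in\Z^n$ multiplies row $r$ of $\M_F$ by $e^{2\pi ik\cdot(\eta+\sB^{-1}r)}$. In particular, the singular values of $\M_F$ are $\Z^n$-periodic. Part (a) of the next lemma is the criterion of Zibulski--Zeevi \cite{ZZ}.

\begin{lemma}\label{lem:zz}
\textup{(a)} $\G(g,\Lambda_D)$ has frame bounds $C_1,C_2$ if and only if $C_1I\le G_{Zg}\le C_2I$ almost everywhere.

\textup{(b)} If $H$ is smooth and quasiperiodic and $\vartheta\in C_c^\infty(\R)$, then there is a smooth quasiperiodic $\widetilde H$ with $\M_{\widetilde H}=\vartheta(G_H)\M_H$.
\end{lemma}
\begin{proof}
Let $\Omega$ be any translate of $[0,1)^d\times\sB^{-1}[0,1)^d$. The map $\mathcal Zf=(Zf(u,\eta+\sB^{-1}r))_r$ is unitary onto $L^2(\Omega;\C^R)$, and column $t$ of $\M_{Zf}$ is $\mathcal ZT_{Dt}f$. The Gabor system consists of the functions $M_kT_{\sB l}T_{Dt}g$ with $k,l\in\Z^d$. By \eqref{eq:cov}, $\mathcal Z$ turns the operators $M_kT_{\sB l}$ into multiplication by exponentials that form an orthogonal basis of $L^2(\Omega)$. As $|\Omega|=1/R$, Parseval's identity gives
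\[
 \sum_{\lambda\in\Lambda_D}|\ip{f}{\pi(\lambda)g}|^2
 =\frac1R\int_\Omega|\M_{Zg}^*\mathcal Zf|^2=\int_\Omega\ip{G_{Zg}\mathcal Zf}{\mathcal Zf}.
\]
This proves (a).

For (b), take $g=Z^{-1}H$. The identity says that $\mathcal Z$ turns the frame operator $\mathsf S$ of $g$ into multiplication by $G_H$. Since $\mathsf S$ commutes with each $T_{Dt}$, the function $\widetilde H=Z(\vartheta(\mathsf S)g)$ satisfies $\M_{\widetilde H}=\vartheta(G_H)\M_H$ on every $\Omega$. It is the $(0,0)$ entry of this matrix, which is smooth because $\vartheta(G_H)=\int\widehat\vartheta(y)e^{2\pi iyG_H}\,dy$.
\end{proof}

\subsection{Modulation spaces in Zak coordinates}

\begin{lemma}\label{lem:coeff}
There are finitely many smooth quasiperiodic functions $\Psi_\ell$ with $\sum_\ell|\Psi_\ell|^2=1$ such that $g\in L^2$ lies in $M^p_s$ if and only if each periodic function $Zg\,\overline{\Psi_\ell}$ has Fourier coefficients in $\ell^p_s$.
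\end{lemma}
\begin{proof}
Choose $\psi\in C_c^\infty((-\frac12,\frac12)^d)$ with $\sum_{k\in\frac12\Z^d}|T_k\psi|^2=1$, and put $\Psi_\ell=ZT_\ell\psi$ for $\ell\in\{0,\frac12\}^d$. Each of these Zak series has at most one nonzero term at any point, so $\sum_\ell|\Psi_\ell|^2=1$. By \eqref{eq:cov}, the Fourier coefficients in question are the numbers $\ip{g}{M_kT_{\ell-l}\psi}$ with $k,l\in\Z^d$. Thus $\psi$ is a Parseval window for $\frac12\Z^d\times\Z^d$, and (T2) applies.
\end{proof}

\part{Zak obstructions}\label{part:obs}

This part derives all the nonexistence statements for $\Lambda_D$ from one lower bound.

\section{Rank loss and critical nonexistence}\label{sec:obs}

Assume $1\le q\le d$. A \emph{slice} is an $m$-dimensional affine subspace of $\R^n$ obtained by fixing $(u_i,\eta_i)$ for all $i>q$.

\begin{lemma}\label{lem:rank}
If $F$ is continuous and quasiperiodic, then every slice contains a point where $\M_F$ has rank less than $R$.
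\end{lemma}
\begin{proof}
Quasiperiodic functions of $q$ coordinate pairs are the sections of a line bundle $L$ over $\T^{2q}$. This bundle is the exterior tensor product of $q$ copies of the bundle over $\T^2$ with transition function $e^{2\pi i\eta}$. Hence $c_1(L)=\pm\sum_{i\le q}[du_i\wedge d\eta_i]$, and $c_1(L)^q\ne0$.

Row $r$ of $\M_F$, multiplied by $e^{-2\pi iu\cdot\sB^{-1}r}$ and restricted to the slice, is a section of $L^{\oplus N}$. If the $R$ rows were everywhere independent, $L^{\oplus N}$ would be the sum of a trivial bundle and a bundle of rank $N-R=q-1$. The Whitney formula \cite[Chapter~14]{MS} would then give $c_q(L^{\oplus N})=0$. But $c_q(L^{\oplus N})=\binom Nqc_1(L)^q\neq0$, since $q\le N$.
\end{proof}

For $g\in L^2$, put $f_\ell=Zg\,\overline{\Psi_\ell}$ and
\[
 \tau_p(h)=\sum_\ell\bigl\|\widehat f_\ell(k)\mathbf 1_{\{|k|>1/h\}}\bigr\|_{\ell^p}.
\]

\begin{proposition}\label{prop:tail}
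If $g$ is a frame window for $\Lambda_D$ and $1\le p\le2$, then there is $c>0$ such that $\tau_p(h)\ge c\,h^{m/p'}$ for $0<h\le1$.
\end{proposition}
\begin{proof}
Put $F=Zg=\sum_\ell f_\ell\Psi_\ell$. By Lemma~\ref{lem:zz}(a), $F$ is bounded, and $\sigma_{\min}(\M_F)\ge2a$ almost everywhere for some $a>0$. Here $\sigma_{\min}(X)=\min_{|w|=1}|X^*w|$, which is $1$-Lipschitz for the operator norm.

\step{Step 1: smoothing.}
Fix $\varrho\in\Sc(\R^n)$ with $0\le\widehat\varrho\le1$ and $\widehat\varrho=1$ on the unit ball. Put $\varrho_h=h^{-n}\varrho(\cdot/h)$ and $F_h=\sum_\ell(f_\ell*\varrho_h)\Psi_\ell$. Then $F_h$ is smooth and quasiperiodic. Since the $f_\ell$ are bounded, $|\nabla F_h|\le C/h$ on each compact set. The Hausdorff--Young inequality gives
\begin{equation}\label{eq:HY}
 \|F-F_h\|_{L^{p'}([0,1]^n)}\le\sum_\ell\|f_\ell-f_\ell*\varrho_h\|_{L^{p'}([0,1]^n)}\le\tau_p(h).
\end{equation}

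\step{Step 2: the size of the error.}
By Lemma~\ref{lem:rank} and periodicity, $\sigma_{\min}(\M_{F_h})$ has a zero in $[0,1]^n$ on every slice that meets this cube. It is at most $a$ within distance $c_1h$ of that zero. By Fubini's theorem, the closed set
\[
 E=\{x\in[0,1]^n:\sigma_{\min}(\M_{F_h}(x))\le a\}
\]
has measure at least $c_2h^m$. Almost everywhere on $E$ we have $\|\M_{F-F_h}\|\ge a$. The entries of this matrix are translates of $F-F_h$, whose modulus is periodic. So the left side of \eqref{eq:HY} is at least $c\,h^{m/p'}$.
\end{proof}

\begin{corollary}\label{cor:nec}
If $\Lambda_D$ has a frame window in $M^p_s$, then $s$ satisfies the inequality in Theorem~\ref{thm:class}\textup{(ii)}.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:coeff}, $\widehat f_\ell\in\ell^p_s$. Let $\epsilon(h)$ be the sum over $\ell$ of the $\ell^p_s$ norms of the tails $\widehat f_\ell\mathbf 1_{\{|k|>1/h\}}$. It is bounded, and for $p<\infty$ it tends to zero with $h$.

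If $p\le2$ and $s\ge m/p'$, then $\tau_p(h)\le h^s\epsilon(h)=o(h^{m/p'})$, contrary to Proposition~\ref{prop:tail}.

Let $p>2$ and $1/b=1/2-1/p$, so that $d+q-2d/p=m/2+n/b$. If $s\ge m/2+n/b$, H\"older's inequality gives
\[
 \tau_2(h)\le\epsilon(h)\bigl\|\langle k\rangle^{-s}\mathbf 1_{\{|k|>1/h\}}\bigr\|_{\ell^b}\le C\epsilon(h)h^{s-n/b}.
\]
This is $o(h^{m/2})$ if $p<\infty$, and also if $p=\infty$ and $s>d+q$. Both cases contradict Proposition~\ref{prop:tail}.
\end{proof}

\part{Constructions of regular windows}\label{part:con}

This part assumes $N\ge R$ and constructs the Schwartz window, then $g_{\rm flat}$, then $g_{\rm phase}$.

\section{Smooth normalized Zak functions}

\begin{lemma}\label{lem:generic}
Let $K\subset\R^n$ be a closed $\Z^n$-invariant set that is a countable union of affine subspaces of dimension less than $m$. Then some smooth quasiperiodic $H$ satisfies $G_H=I$ on $K$.
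\end{lemma}
\begin{proof}
By coprimality, the $RN$ points $x+(-Dt,\sB^{-1}r)$ are distinct modulo $\Z^n$. Quasiperiodic extensions of bump functions therefore show that, for each $x$, the map $H\mapsto\M_H(x)$ sends the smooth quasiperiodic functions onto $\C^{R\times N}$. Surjectivity on a given finite-dimensional subspace is an open, $\Z^n$-invariant condition on $x$. By compactness, one finite-dimensional subspace $W$ works for all $x$.

Let $P$ be one of the affine subspaces. The map $P\times W\to\C^{R\times N}$, $(x,H)\mapsto\M_H(x)$, is a submersion. For $k<R$, the matrices of rank $k$ form a submanifold of real codimension $2(R-k)(N-k)\ge m$. Its preimage has real dimension less than that of $W$, and so projects to a null set in $W$. Hence, for almost every $H\in W$, the matrix $\M_H$ has rank $R$ throughout $K$.

Fix such an $H$. By periodicity, the eigenvalues of $G_H$ on $K$ lie in a compact subinterval of $(0,\infty)$. Apply Lemma~\ref{lem:zz}(b) with a real $\vartheta$ that equals $y^{-1/2}$ on this interval. Then $G_{\widetilde H}=I$ on $K$.
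\end{proof}

\begin{corollary}\label{cor:schwartz}
If $q>d$, then $\Lambda_D$ has a Parseval window in $\Sc$.
\end{corollary}
\begin{proof}
Here $m>n$, so we may take $K=\R^n$ and $g=Z^{-1}H$.
\end{proof}

\section{The flat window}\label{sec:flat}

For the rest of this part, $1\le q\le d$, so that $m\le n$.

\subsection{Shells and the retraction}
Put $\delta=1/(NR)$, so that $\delta\Z^n$ contains $\Z^n$ and all the shifts $(-Dt,\sB^{-1}r)$. Write $\|y\|=\dist(y,\delta\Z)$ for $y\in\R$. Let $\rho(x)$ be the $m$th smallest of $\|x_1\|,\dots,\|x_n\|$. Our Zak functions will be singular only on the closed null set $\Sigma=\{\rho=0\}$. Let $K$ be the set of points with at least $n-m+1$ coordinates in $\delta(\Z+\frac12)$. It is a countable union of $(m-1)$-dimensional affine subspaces, and we take $H$ from Lemma~\ref{lem:generic}.

We use the scales
\[
 h_j=\delta\theta^{-j},\qquad\theta=9^{1/3}.
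\]
This section needs only $\theta>2$. The arithmetic of $\theta$ enters in Section~\ref{sec:phase}.

Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1/\theta]$ and to $0$ on $[1,\infty)$. For $j\ge1$, the function $\chi_j(y)=\chi(\|y\|/h_j)$ is smooth, because $h_j<\delta/2$. Put $P_0=1$ and
\begin{equation}\label{eq:P}
 P_j(x)=\sum_{\substack{I\subset\{1,\dots,n\}\\|I|\ge m}}\ \prod_{i\in I}\chi_j(x_i)\prod_{i\notin I}\bigl(1-\chi_j(x_i)\bigr),\qquad j\ge1.
\end{equation}
The same sum over all subsets $I$ equals $1$. Hence $0\le P_j\le1$, with $P_j=1$ where $\rho\le h_{j+1}$ and $P_j=0$ where $\rho\ge h_j$. The functions $\zeta_j=P_j-P_{j+1}$, $j\ge0$, therefore form a smooth $\delta\Z^n$-periodic partition of unity on $\R^n\setminus\Sigma$, and
\begin{equation}\label{eq:shell}
 \zeta_j(x)\ne0\quad\Longrightarrow\quad h_{j+2}<\rho(x)<h_j.
\end{equation}
In particular, where $\zeta_j\ne0$, only $\zeta_{j-1},\zeta_j,\zeta_{j+1}$ can be nonzero.

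Let $\ctr(x)$ be the center of the cube $\delta(k+[0,1)^n)$, $k\in\Z^n$, that contains $x$. Fix a real even $\kappa\in C_c^\infty((-1,1))$ with integral $1$, and put
\[
 \kappa_j(x)=\prod_{i=1}^nh_{j+2}^{-1}\kappa(x_i/h_{j+2}),\qquad
 \ctr_j=\ctr*\kappa_j,\qquad
 \Retr=\sum_{j\ge0}\zeta_j\ctr_j.
\]
The map $\Retr$ is smooth off $\Sigma$ and commutes with translations by $\delta\Z^n$. The $i$th component of $\ctr_j$ depends only on $x_i$, and it agrees with that of $\ctr$ when $\|x_i\|\ge h_{j+2}$. For $x\notin\Sigma$, at least $n-m+1$ coordinates satisfy $\|x_i\|\ge\rho(x)$. By \eqref{eq:shell}, $\Retr(x)$ agrees with $\ctr(x)$ in all these coordinates. Thus $\Retr(x)\in K$.

Define $F=0$ on $\Sigma$, and off $\Sigma$ put
\[
 F(u,\eta)=e^{2\pi iu\cdot(\eta-\eta')}H(u',\eta'),\qquad(u',\eta')=\Retr(u,\eta).
\]
This function is bounded. The equivariance of $\Retr$ shows that it is quasiperiodic and that, off $\Sigma$,
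\[
 \M_F(u,\eta)=\M_H(u',\eta')\,\diag_t\bigl(e^{2\pi i(u-Dt)\cdot(\eta-\eta')}\bigr).
\]
Hence $G_F=I$ almost everywhere, and $g_{\rm flat}=Z^{-1}F$ is a Parseval window.

\subsection{Averages of thin boxes}
Let $w_j(y)=1/h_j$ if $\|y\|\le h_{j-1}$, and $w_j(y)=1$ otherwise. Then $1\le w_j\le1/h_j$, and the integral of $w_j$ over a bounded interval is bounded independently of $j$. Call a sequence $(a_j)_{j\ge2}$ of smooth functions \emph{tame} if, on each compact set and for each multi-index $\alpha$,
\begin{equation}\label{eq:tame}
 |\partial^\alpha a_j(x)|\le C_\alpha\prod_{i=1}^nw_j(x_i)^{\alpha_i}
\end{equation}
with $C_\alpha$ independent of $j$.

A fixed smooth function is tame. So are $\chi_{j+k}(x_i)$ and the components of $\ctr_{j+k}$, for each fixed $k\ge-1$. By the chain rule, a fixed smooth function of finitely many tame sequences is tame. This applies in particular to $\zeta_{j-1}$, $\zeta_j$, and $\zeta_{j+1}$. Finally, if $a_j$ is tame, then so is $h_j\partial_ia_j$, because $h_jw_j\le1$.

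\begin{lemma}\label{lem:boxes}
Let $(a_j)$ be tame, with $a_j$ supported in the intersection of $\{\rho\le h_j\}$ and a fixed compact set. Then
\[
 a_j=\int\mathbf 1_B\,d\mu_j(B),
\]
where $\mu_j$ is a complex measure on the axis-parallel boxes $B$ that lie in a fixed bounded set and have at least $m$ sides of length at most $2h_{j-1}$. Its total variation is at most a constant times $\max_{|\alpha|\le n}C_\alpha$.
\end{lemma}
\begin{proof}
We have $a_j=a_jP_{j-1}$. Each term of $P_{j-1}$ in \eqref{eq:P} contains at least $m$ factors $\chi_{j-1}(x_i)$. Each such factor is a sum of bumps supported in intervals of length $2h_{j-1}$ around the points of $\delta\Z$. Thus $a_j$ is a sum of boundedly many functions $a$, each supported in a box $\prod_i[\beta_i,\gamma_i]$ of the required kind and each satisfying \eqref{eq:tame} for $|\alpha|\le n$ with constant $C\max_{|\alpha|\le n}C_\alpha$. The fundamental theorem of calculus gives
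\[
 a(x)=\int_{\prod_i[\beta_i,\gamma_i]}\partial_1\cdots\partial_na(y)\,\mathbf 1_{\prod_i[y_i,\gamma_i]}(x)\,dy.
\]
By \eqref{eq:tame} and the bound on $\int w_j$, we have $\|\partial_1\cdots\partial_na\|_1\le C\max_{|\alpha|\le n}C_\alpha$.
\end{proof}

\subsection{Fourier decay}
Fix $\ell$, and choose $\omega\in C_c^\infty(\R^n)$ whose integer translates sum to $1$. Put
\[
 A=\omega F\overline{\Psi_\ell},\qquad A_j=\zeta_jA.
\]
The Fourier coefficients of $F\overline{\Psi_\ell}$ are the values $\widehat A(k)$, $k\in\Z^n$, and $A=\sum_jA_j$ in $L^1$. Each $A_j$ lies in $C_c^\infty$, so the terms $j=0,1$ may be ignored. In $A_j$ we can replace $\Retr$ by $\sum_{|k|\le1}\zeta_{j+k}\ctr_{j+k}$. Therefore $(A_j)$ is tame, and it satisfies the support condition of Lemma~\ref{lem:boxes}.

The operator
\[
 \mathcal L_j=\Bigl(1-(2\pi)^{-2}h_j^2\sum_i\partial_i^2\Bigr)^n
\]
preserves tameness, does not enlarge supports, and multiplies Fourier transforms by $\langle h_jk\rangle^{2n}$. We also note that
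\begin{equation}\label{eq:sum}
 \sum_{j\ge0}h_j^a\langle h_jk\rangle^{-2n}\le C\langle k\rangle^{-a},\qquad0<a\le n.
\end{equation}
Indeed, splitting the sum where $h_j\langle k\rangle=1$ leaves two geometric series.

\begin{proposition}\label{prop:flat}
The window $g_{\rm flat}$ lies in $M^\infty_m$, and it lies in $M^p_s$ for $1\le p<\infty$ and $s<m/p'$.
\end{proposition}
\begin{proof}
Let $1<p\le\infty$. For an interval $J$ of bounded length, $|\widehat{\mathbf 1_J}(k)|\le\min\{|J|,1/|k|\}$, and hence $\|\widehat{\mathbf 1_J}\|_{\ell^p(\Z)}\le C_p|J|^{1/p'}$. So every box in Lemma~\ref{lem:boxes} satisfies $\|\widehat{\mathbf 1_B}\|_{\ell^p(\Z^n)}\le Ch_j^{m/p'}$. Applying that lemma to $\mathcal L_jA_j$ gives
\[
 \bigl\|\langle h_jk\rangle^{2n}\widehat A_j(k)\bigr\|_{\ell^p}\le Ch_j^{m/p'}.
\]
For $p=\infty$, this and \eqref{eq:sum} give $|\widehat A(k)|\le C\langle k\rangle^{-m}$. For $1<p<\infty$ and $0\le s<m/p'$, we use $\langle k\rangle^s\le h_j^{-s}\langle h_jk\rangle^{2n}$ to get
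\[
 \|\widehat A\|_{\ell^p_s}\le C\sum_jh_j^{m/p'-s}<\infty.
\]
Negative $s$ follow by monotonicity. Finally, if $s<0$, H\"older's inequality gives $\ell^p\subset\ell^1_s$ for $p>1$ close to $1$, which settles the case $p=1$. Now apply Lemma~\ref{lem:coeff}.
\end{proof}

\section{The phase-shaped window}\label{sec:phase}

A chirp at scale $h_j$ gains a factor $h_j^{1/2}$ along each long side of a box. To combine chirps at different scales into one unimodular function, we place them inside a loop that has mean zero but does not wind around the origin.

\subsection{The phase}
Let $\beta$ be a real zero of the Bessel function $J_0(y)=\frac1{2\pi}\int_0^{2\pi}e^{iy\cos t}\,dt$. Choose a real $b\in C^\infty(\R)$ with $b(0)=0$ and $b=\beta$ on $[\frac13,\infty)$. The function $\varphi(x)=|x-\ctr(x)|^2$ is Lipschitz and $\delta\Z^n$-periodic. Put $\varphi_j=\varphi*\kappa_j$. This is a sum of functions of one coordinate each, and since $\kappa$ is even,
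\begin{equation}\label{eq:grad}
 \nabla\varphi_j(x)=2\bigl(x-\ctr_j(x)\bigr).
\end{equation}
Define $U=1$ on $\Sigma$, and off $\Sigma$ put
\[
 U=\exp\Bigl(i\sum_{j\ge0}b(\zeta_j)\cos\frac{\varphi_j}{h_j}\Bigr).
\]
Then $U$ is unimodular, $\delta\Z^n$-periodic, and smooth off $\Sigma$. Hence $UF$ is quasiperiodic and $\M_{UF}=U\M_F$. So $g_{\rm phase}=Z^{-1}(UF)$ is a Parseval window.

\subsection{Fourier cancellation}

\begin{proposition}\label{prop:phase}
The window $g_{\rm phase}$ lies in $M^\infty_{(n+m)/2}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:coeff} and \eqref{eq:sum}, it suffices to show that
\begin{equation}\label{eq:goal}
 \langle h_jk\rangle^{2n}\,|\widehat{UA_j}(k)|\le Ch_j^{(n+m)/2},\qquad j\ge2,\quad k\in\Z^n.
\end{equation}

\step{Step 1: expansion into chirps.}
Index the coordinates of $z,t\in\R^3$ and $v\in\Z^3$ by $e\in\{-1,0,1\}$, and expand in a Fourier series in $t$:
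\[
 \exp\Bigl(i\sum_eb(z_e)\cos t_e\Bigr)=\sum_{v\in\Z^3}\Phi_v(z)e^{iv\cdot t}.
\]
The functions $\Phi_v$ and all their derivatives decay faster than any power of $|v|$, uniformly for $z\in[0,1]^3$. The constant term $\Phi_0(z)=\prod_eJ_0(b(z_e))$ vanishes if some $z_e\ge\frac13$. Where $A_j\ne0$, we have $\zeta_{j-1}+\zeta_j+\zeta_{j+1}=1$, so one of these three numbers is at least $\frac13$. Therefore
\[
 UA_j=\sum_{v\ne0}a_{j,v}e^{i\Xi_{j,v}},\qquad
 a_{j,v}=A_j\Phi_v(\zeta_{j-1},\zeta_j,\zeta_{j+1}),\qquad
 \Xi_{j,v}=\sum_e\frac{v_e\varphi_{j+e}}{h_{j+e}}.
\]
For each $v$ the sequence $a_{j,v}$ is tame, with constants that decay rapidly in $v$. By \eqref{eq:grad}, $h_j\partial_i\Xi_{j,v}$ is tame with constants $O(|v|)$. It follows that
\begin{equation}\label{eq:amp}
 \mathcal L_j\bigl(a_{j,v}e^{i\Xi_{j,v}}\bigr)=\widetilde a_{j,v}e^{i\Xi_{j,v}},
\end{equation}
where $\widetilde a_{j,v}$ is supported in the support of $A_j$ and is again tame with rapidly decaying constants.

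\step{Step 2: a chirp on a box.}
We have $\Xi_{j,v}(x)=\sum_i\xi(x_i)$ for a real function $\xi$ of one variable. By \eqref{eq:grad},
\[
 \xi''(y)=\frac{2(v_{-1}+v_0\theta+v_1\theta^2)}{h_{j-1}}\qquad\text{when }\|y\|>h_{j+1}.
\]
Since $\theta$ is an algebraic integer of degree three and $v\ne0$, the product of $v_{-1}+v_0\theta+v_1\theta^2$ with its two conjugates is a nonzero integer. The conjugates are $O(|v|)$, so
\[
 |v_{-1}+v_0\theta+v_1\theta^2|\ge c|v|^{-2}.
\]
Let $J$ be an interval in a fixed bounded set. Removing the set $\{\|y\|\le h_{j+1}\}$ from $J$ discards length $O(h_j)$ and leaves boundedly many intervals. On each of them $\xi$ is quadratic. The Fresnel bound $|\int_{J'}e^{i(\alpha y^2+\gamma y)}\,dy|\le C|\alpha|^{-1/2}$ holds uniformly in the interval $J'$ and in $\gamma\in\R$. It gives
\[
 \Bigl|\int_Je^{i\xi(y)-2\pi ily}\,dy\Bigr|\le C|v|h_j^{1/2},\qquad l\in\R.
\]
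For a box $B$ as in Lemma~\ref{lem:boxes}, use the trivial bound on $m$ short sides and this bound on the other sides:
\begin{equation}\label{eq:chirpbox}
 \Bigl|\int_Be^{i\Xi_{j,v}(x)-2\pi ik\cdot x}\,dx\Bigr|\le Ch_j^m\bigl(|v|h_j^{1/2}\bigr)^{n-m}=C|v|^{n-m}h_j^{(n+m)/2}.
\end{equation}

\step{Step 3: summation.}
Apply Lemma~\ref{lem:boxes} to $\widetilde a_{j,v}$ and use \eqref{eq:chirpbox}. The Fourier transform of \eqref{eq:amp} is then bounded by $C|v|^{-4}h_j^{(n+m)/2}$. Summing over $v\in\Z^3\setminus\{0\}$ proves \eqref{eq:goal}.
\end{proof}

\part{Global classification}\label{part:global}

This part passes from the diagonal model to arbitrary lattices and to several windows.

\section{Assembly of the rational classification}

\begin{proof}[Proof of Theorems~\ref{thm:class} and~\ref{thm:windows}]
By (T1), Lemma~\ref{lem:normal}, and \eqref{eq:invariants}, we may take $\Lambda=\Lambda_D$, and then $q=N-R+1$. If $q\le0$, the matrix $G_{Zg}$ is singular for every $g$, so Lemma~\ref{lem:zz}(a) excludes a frame. If $q>d$, use Corollary~\ref{cor:schwartz}.

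Let $1\le q\le d$. Propositions~\ref{prop:flat} and~\ref{prop:phase} give Theorem~\ref{thm:windows}, because $m=2q$, $(n+m)/2=d+q$, and $M^\infty_{d+q}\subset M^p_s$ for $s<d+q-2d/p$. The window $g_{\rm flat}$ covers the range of Theorem~\ref{thm:class}(ii) for $p\le2$, and $g_{\rm phase}$ covers it for $p>2$. Necessity is Corollary~\ref{cor:nec}.
\end{proof}

\section{Irrational lattices and the all-lattice theorem}\label{sec:irr}

\subsection{Existence}

\begin{lemma}\label{lem:dense}
If $D$ is diagonal with positive irrational entries and $\det D<1$, then $\Lambda_D$ has a Parseval window in $C_c^\infty(\R^d)$.
\end{lemma}
\begin{proof}
Choose $\alpha<1$ with $\det D<\alpha^d$. For a large integer $k$, the box $D[0,1]^d$ is covered by at most $k^d$ closed cubes $B_i$ of side $\alpha/k$. Assign to each $B_i$ its own open cube $O_i$ from the subdivision of $[0,1]^d$ into $k^d$ cubes of side $1/k$. Since $D\Z^d+\Z^d$ is dense, there are $\gamma_i\in D\Z^d$ and $l_i\in\Z^d$ with $B_i+\gamma_i\subset O_i+l_i$.

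The integer translates of the open set $O=\bigcup_i(O_i+l_i)$ are disjoint. The $D\Z^d$-translates of its compact subset $\bigcup_i(B_i+\gamma_i)$ cover $\R^d$. Choose $\psi\in C_c^\infty(O)$ positive on this subset, and put $g=\psi\,(\sum_{\gamma\in D\Z^d}|T_\gamma\psi|^2)^{-1/2}$. Parseval's identity for Fourier series gives
\[
 \sum_{\gamma\in D\Z^d}\sum_{l\in\Z^d}|\ip{f}{M_lT_\gamma g}|^2=\sum_{\gamma\in D\Z^d}\int|f|^2|T_\gamma g|^2=\|f\|_2^2.\qedhere
\]
\end{proof}

Identify $\R^{2d}$ with $\R^2\times\R^{2d-2}$, where the first factor carries $(x_1,\xi_1)$.

\begin{lemma}\label{lem:split}
Suppose that $\Lambda$ meets the first factor in a lattice $\Lambda_1$ and projects onto a lattice $\Lambda'$ in the second. If $g_1$ and $g'$ are Parseval windows for $\Lambda_1$ and $\Lambda'$, then $g_1\otimes g'$ is a Parseval window for $\Lambda$.
\end{lemma}
\begin{proof}
For $f\in L^2(\R^d)$ and $\lambda'\in\Lambda'$, put $f_{\lambda'}(t)=\ip{f(t,\cdot)}{\pi(\lambda')g'}$. The points of $\Lambda$ above $\lambda'$ form a coset $z(\lambda')+\Lambda_1$. The shifts of $g_1$ along this coset form a Parseval frame, since up to phases they are the image of $\G(g_1,\Lambda_1)$ under $\pi(z(\lambda'))$. Hence
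\[
 \sum_{\lambda\in\Lambda}|\ip{f}{\pi(\lambda)(g_1\otimes g')}|^2
 =\sum_{\lambda'\in\Lambda'}\|f_{\lambda'}\|_2^2=\int_\R\|f(t,\cdot)\|_2^2\,dt.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Either $\sigma(\Lambda,\Lambda)\subset\tau\Q$ for some $\tau>0$, or else $d\ge2$ and $\Lambda$ has a basis $e_1,\dots,e_{2d}$ such that $\sigma(e_1,e_3)$ and $\sigma(e_1,e_4)$ are linearly independent over $\Q$.
\end{lemma}
\begin{proof}
For $0\ne e\in\Lambda$, let $E(e)\ne\{0\}$ be the rational span of $\sigma(e,\Lambda)$. Suppose that every $E(e)$ is one-dimensional. Given nonzero $e,e'$, choose $f\in\Lambda$ with $\sigma(e,f)\ne0$ and $\sigma(e',f)\ne0$. Then $E(e)=E(f)=E(e')$, and the first alternative holds.

Otherwise $\dim E(e_1)\ge2$ for some $e_1$, which we may take primitive and extend to a basis. Two of the numbers $\sigma(e_1,e_i)$, $i\ge2$, are independent. Thus $d\ge2$, and we renumber the basis.
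\end{proof}

\begin{proposition}\label{prop:irr}
Every irrational lattice with covolume $V<1$ has a Parseval window in $\Sc$.
\end{proposition}
\begin{proof}
We use induction on $d$. In the first alternative of Lemma~\ref{lem:dichotomy}, which includes $d=1$, the number $\tau$ is irrational. Lemmas~\ref{lem:normal} and~\ref{lem:dense} and (T1) then give the window.

In the second alternative, the numbers
\[
 a=\sigma(e_1,e_2+ke_3+le_4),\qquad k,l\in\Z,
\]
are dense in $\R$. They lie in the finitely generated group $\sigma(e_1,\Lambda)$, whose intersections with $\Q$ and with $V\Q$ are cyclic, hence discrete. We can therefore choose $k,l$ so that
\[
 V<a<1,\qquad a\notin\Q,\qquad V/a\notin\Q.
\]
Replace $e_2$ by $e_2+ke_3+le_4$, which again gives a basis. Since $\sigma(e_1,e_2)=a\ne0$, a symplectic map carries the plane spanned by $e_1,e_2$ to the first factor $\R^2$. The basis matrix is then block triangular. So Lemma~\ref{lem:split} applies, with $\covol(\Lambda_1)=a$ and $\covol(\Lambda')=V/a$. Both covolumes are irrational numbers less than $1$, and by \eqref{eq:invariants} both lattices are irrational. By induction they have Schwartz Parseval windows. The tensor product of these is the required window.
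\end{proof}

\subsection{Strict density}

\begin{proposition}\label{prop:strict}
If $\Lambda$ has a frame window in $S_0$, then $\covol(\Lambda)<1$.
\end{proposition}
\begin{proof}
By (T3), a close Schwartz approximation is still a frame window. By (T4), there is then a Parseval window $g\in\Sc$. Apply the Parseval identity to $\pi(z)^*f$ and integrate over a fundamental domain of $\Lambda$. Since $\int_{\R^{2d}}|\ip{f}{\pi(z)g}|^2\,dz=\|f\|_2^2\|g\|_2^2$, we obtain $\|g\|_2^2=\covol(\Lambda)$. The Parseval identity for $f=g$ gives $\|g\|_2\le1$, with equality only if $\G(g,\Lambda)$ is an orthonormal basis.

Suppose that equality holds. Let $X$ be multiplication by $t_1$, and let $Y=-i\partial_1$. For $T\in\{X,Y\}$, the commutator $[T,\pi(\lambda)]$ is a multiple of $\pi(\lambda)$ that vanishes for $\lambda=0$. Orthogonality therefore gives $\ip{Tg}{\pi(\lambda)g}=\ip{\pi(\lambda)^*g}{Tg}$. The functions $\pi(\lambda)^*g$ also form an orthonormal basis, so
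\[
 \ip{Xg}{Yg}=\sum_\lambda\ip{Xg}{\pi(\lambda)g}\ip{\pi(\lambda)g}{Yg}
 =\sum_\lambda\ip{\pi(\lambda)^*g}{Xg}\ip{Yg}{\pi(\lambda)^*g}=\ip{Yg}{Xg}.
\]
This contradicts $[X,Y]=i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
Clearly (a) implies (b). If (b) holds, Proposition~\ref{prop:strict} gives $\covol(\Lambda)<1$. For rational $\Lambda$, Theorem~\ref{thm:class} with $(p,s)=(1,0)$ also gives $\Delta(\Lambda)\ge d$. If (c) holds, Theorem~\ref{thm:class}(iii) or Proposition~\ref{prop:irr} supplies a Schwartz Parseval window.
\end{proof}

\section{The multiple-window extension}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
For rational lattices, let all Zak functions take values in $\C^Q$. Let $\M_F$ be the $R\times QN$ matrix obtained by placing the matrices of the components side by side. Summing over the windows proves Lemma~\ref{lem:zz}, with the same factor $1/R$. In Lemmas~\ref{lem:rank} and~\ref{lem:generic}, $N$ enters as the number of columns, which is now $QN$. The smoothing, the pullback, and the phase $U$ act componentwise, with the same $\delta$. Parts~\ref{part:obs} and~\ref{part:con} therefore hold with $q=QN-R+1$.

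In Lemma~\ref{lem:dense}, if $\det D<Q$, we can cover $D[0,1]^d$ by at most $Qk^d$ cubes of side $\alpha/k$ with $\alpha<1$. Distribute them among $Q$ copies of the subdivision of $[0,1]^d$. This gives functions $\psi_1,\dots,\psi_Q$, which we divide by $(\sum_{i,\gamma}|T_\gamma\psi_i|^2)^{1/2}$. In Proposition~\ref{prop:irr}, choose $V/Q<a<1$. Use one window for $\Lambda_1$ and, by induction, $Q$ windows for $\Lambda'$. The proof of Lemma~\ref{lem:split} gains only a sum over these windows.

In Proposition~\ref{prop:strict}, we get $\covol(\Lambda)=\sum_i\|g_i\|_2^2\le Q$, with equality only for an orthonormal basis. In that case $\ip{Tg_i}{\pi(\lambda)g_k}=\ip{\pi(\lambda)^*g_i}{Tg_k}$ for all $i,k$. The same expansion gives $\sum_i\ip{Xg_i}{Yg_i}=\sum_i\ip{Yg_i}{Xg_i}$, which again contradicts $[X,Y]=i$.
\end{proof}

\end{document}
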